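\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Tm}{T_{\max}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\title{Finite time blow-up and the critical exponent $1+\frac n4$\\
for a quasilinear chemotaxis-May-Nowak model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-elliptic-parabolic chemotaxis-May-Nowak model with a cell
diffusivity of the type $D(u)=(1+u)^{m-1}$ in dimension $n\ge5$. All solutions are
known to be bounded if $m>1+\frac n4$, and blow-up has been established for
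$m\le2-\frac2n$. We prove that finite time blow-up occurs whenever
$\max\{3-\frac4n,\frac{n+2}4\}<m<1+\frac n4$, in every ball, for every chemotactic
sensitivity and every smooth radial supply of cells. Hence $1+\frac n4$ is the optimal
exponent for global boundedness in all dimensions $n\ge5$. In particular, the model does
not have the critical exponent $2-\frac2n$ of the quasilinear Keller-Segel system.
\end{abstract}

\section{Introduction}

The May-Nowak model \cite{NB} describes a virus infection through the densities $u$ of
healthy cells, $v$ of infected cells and $w$ of virus particles. Stancevic et
al.\ \cite{St} added diffusion and the attraction of healthy cells by infected ones. This
attraction can create singularities, as was observed numerically in \cite{BPTW} and
proved, for $n\in\{2,3\}$ and an elliptic equation for $v$, by Tao and Winkler
\cite{TW21}. Wang and Wang \cite{WW} introduced nonlinear diffusion into the model. The
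parabolic-elliptic-parabolic version of their system is
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(u\nabla v)-u-uw+\varphi,&x\in\Omega,\ t>0,\\
0=\Delta v-v+uw,&x\in\Omega,\ t>0,\\
w_t=\Delta w-w+v,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\ w(x,0)=w_0(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $\chi>0$, the supply $\varphi\ge0$ is
bounded and continuous, and $D\in C^2([0,\infty))$ is positive, with prototype
$D(u)=(1+u)^{m-1}$.

Theorem 1.1 of \cite{WW} states that if
\begin{equation}\label{lowerD}
D(h)\ge k_Dh^{m-1}\quad\text{for all }h\ge0\text{ and some }k_D>0,
\end{equation}
then all solutions are global and bounded, provided that $m>2+\frac n2-\frac2n$ for
$n\ge3$ or $m>\frac32$ for $n=2$. The same paper proves blow-up for $m<1$ and
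$n\in\{2,3\}$. It asks for the critical exponent of \eqref{sys}, and whether this equals
the exponent $2-\frac2n$ of the quasilinear Keller-Segel system \cite{TW12,Wi}. The
exponent is $2-\frac2n$ for $n=2$ by the work of Bai, Li, Liu and Luo \cite{BLLL}, and for
$n=3$ by that of Bai, Li and Liu \cite{BLL}. For $n\ge4$ these two papers give the
following results.
\begin{itemize}
\item If \eqref{lowerD} holds with $m>1+\frac n4$, then for all nonnegative nontrivial
$u_0,w_0\in W^{2,\infty}(\Omega)$ with vanishing normal derivatives the solution is global
and bounded \cite[Theorem 1.1]{BLLL}.
\item If $D(u)=(1+u)^{m-1}$ with $0<m\le2-\frac2n$, $\Omega$ is a ball and $\varphi$ is
radial and H\"older continuous, then some solutions blow up in finite time
\cite[Theorem 1.3]{BLL}.
\end{itemize}
The purpose of this paper is to show that, for $n\ge5$, the first of these two exponents
is the sharp one.

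From now on $\Omega=B_R(0)$, the functions $D$ and $\varphi$ are of class $C^\infty$, and
$\varphi$ is radial in $x$. Any constant $\varphi\ge0$ is allowed. We first recall the
local theory.

\begin{lemma}\label{local}
Let $u_0,w_0\in C^\infty(\bar\Omega)$ be positive and radial, with vanishing normal
derivatives. Then \eqref{sys} has a unique classical solution on a maximal interval
$[0,\Tm)$. It is positive and radial, and if $\Tm<\infty$, then
$\|u(\cdot,t)\|_{L^\infty}+\|w(\cdot,t)\|_{L^\infty}$ is unbounded as $t\to\Tm$.
\end{lemma}

This is \cite[Lemma 1.1]{WW}. By standard Schauder theory,
$u,w\in C^{2,1}(\bar\Omega\times[0,\Tm))$ and the solution is smooth for $t>0$. All its
spatial derivatives are continuous in $\Omega\times[0,\Tm)$, and depend continuously,
locally uniformly there, on the data in $C^\infty(\bar\Omega)$.

\begin{theorem}\label{main}
Let $n\ge5$, $R>0$, $\chi>0$ and
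\begin{equation}\label{range}
\max\Big\{3-\frac4n,\ \frac{n+2}4\Big\}<m<1+\frac n4 .
\end{equation}
Suppose that
\begin{equation}\label{D}
\lim_{h\to\infty}\frac{D(h)}{h^{m-1}}=d\in(0,\infty),\qquad
\lim_{h\to\infty}\frac{hD'(h)}{D(h)}=m-1 .
\end{equation}
Then for every $\ep>0$ there are data as in Lemma \ref{local} such that $T:=\Tm<\ep$ and
\[
(T-t)^{-\frac{n-4}{n-2m}+\ep}\le\|u(\cdot,t)\|_{L^\infty(\Omega)}
\le(T-t)^{-\frac{n-4}{n-2m}-\ep},\qquad\forall\,t\in[0,T).
\]
Moreover, there is a radius $r_0(t)$ such that $|\chi u(x,t)-1|\le\ep$ for
$|x|\ge r_0(t)$, while $r_0(t)\to0$ and $\int_{B_{r_0(t)}}u\,dx\to0$ as $t\to T$.
\end{theorem}

The interval \eqref{range} is nonempty for every $n\ge5$, and the prototype satisfies
\eqref{D}. Together with \cite{BLLL}, this answers both questions of \cite{WW} in these
dimensions.

\begin{corollary}\label{cor}
Let $n\ge5$ and $m\ge1$. The assertion that \eqref{lowerD} implies global boundedness of
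all solutions of \eqref{sys} is true if $m>1+\frac n4$ and false if $m<1+\frac n4$. For
$D(u)=(1+u)^{m-1}$, the supremum of the exponents $m$ for which finite time blow-up occurs
is $1+\frac n4$.
\end{corollary}

We do not treat the endpoint $m=1+\frac n4$, nor the prototype in a ball for $m$ below the
interval \eqref{range}, and we make no claim of stability. If edges are admitted, the
interval can be enlarged. The intervals \eqref{range} for the dimensions $n'=6,\dots,n$
cover $(\frac73,1+\frac n4)$. So for $n\ge6$, constant $\varphi$ and each $m$ in this
range, Theorem \ref{main} gives a blow-up solution in a cylinder
$B^{n'}_R\times(0,1)^{n-n'}$ which is independent of the last $n-n'$ variables.

The proof is guided by the following formal picture, in which $\chi=1$. Outside a small
core, $\nabla v$ is almost the incompressible field of a point sink of strength
$A\approx\int_\Omega uw$. Cells arriving with density $u$ bring mass into the core at the
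rate $uA$, and infection removes mass at the rate $A$. If the arriving density stays just
below $1$, then the core produces virus while its own mass and its radius $L$ tend to
zero. We expect $w\approx L^{2-n}$. The pressure balance
$u^{m-1}\approx v\approx L^2uw$ then gives $u\approx L^{-a}$ with $a=\frac{n-4}{m-2}$. So
$w$ doubles in a time $w/v\approx L^{a-2}$. This is shorter than the diffusion time $L^2$
exactly when $m<1+\frac n4$.

To tune the arriving density we control finitely many Taylor coefficients of the outer
profile by a topological argument. This general scheme comes from the theory of the
semilinear heat equation \cite{BK,MZ}. For the Keller-Segel system, a construction with an
outer zone governed by transport was carried out in \cite{CGMN}. We also use the mass
function of J\"ager and Luckhaus \cite{JL}, and the observation of \cite{BLL} that
$w-\Delta w\ge0$ makes $w$ almost radially decreasing. Two estimates are specific to our
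problem. Lemma \ref{steady}, in the spirit of the time derivative bounds of \cite{BC},
keeps the core close to equilibrium. Lemma \ref{nofocus} uses a Sobolev quotient of $w$ to
prevent concentration below the scale $L$.

Section 2 contains preliminaries, and Section 3 is devoted to the construction. We write
$\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, $r=|x|$ and $B_r=B_r(0)$. A dot denotes $d/dt$.

\section{Preliminaries}

We multiply $u$, $v$ and $\varphi$ by $\chi$ and replace $D$ by $D(\cdot/\chi)$, which in
\eqref{D} only changes $d$. With $\gamma=1/\chi$ and $\Psi(h)=\int_0^hD$, the system
becomes
\begin{equation}\label{sys2}
\begin{gathered}
u_t=\Delta\Psi(u)-\nabla v\cdot\nabla u+f,\qquad f:=u(uw-v-w-1)+\varphi,\\
v-\Delta v=uw,\qquad w_t=\Delta w-w+\gamma v .
\end{gathered}
\end{equation}
All operators carry Neumann conditions. The function $z:=w-\Delta w$ satisfies
\begin{equation}\label{z}
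w_t=\gamma v-z,\qquad
z(t)=e^{t(\Delta-1)}z(0)+\gamma\int_0^te^{(t-t')(\Delta-1)}(uw)(t')\,dt' .
\end{equation}
We shall use the exponents
\begin{gather*}
p=\frac1{m-1},\quad P=(n-2)p,\quad q=p+2,\quad\beta=\frac{n+2-P}2,\\
a=\frac{n-4}{m-2},\quad b=\min\{2,n-a\},\quad\eta=\frac34(a-4).
\end{gather*}
Condition \eqref{range} says that $4<a<n$ and $P<4$. Direct computation gives
\begin{equation}\label{expo}
\begin{gathered}
p(2-a)=P-a,\qquad\frac{\beta-2}{m-2}=\frac P2,\qquad\beta q=n+\frac{(4-P)(1+p)}2,\\
p<1,\qquad2<P<\frac n2,\qquad2<q<\frac{2n}{n-2},\qquad
\max\Big\{2,\frac nq\Big\}<\beta<n-2 .
\end{gathered}
\end{equation}

Let $I$ be the radial solution of $\Delta I=I$ with $I(0)=1$. It is increasing, and
$I-1\asymp r^2$ in $\Omega$. Let $\Gamma\asymp r^{2-n}$ be the Green function of
$1-\Delta$ with pole $0$, and define $J$ by
\[
\frac1{J(r)}=-|\partial B_r|\,\Gamma'(r)=\int_{\Omega\setminus B_r}\Gamma
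=1-\int_{B_r}\Gamma .
\]
Then $|(r\partial_r)^j(J-1)|\le C_jr^2$ for $r\le R/2$ and $j\ge0$. We fix a smooth
nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

\begin{lemma}\label{green}
{\rm(i)} If $g\ge0$ is bounded and radial, then $\psi=(1-\Delta)^{-1}g$ satisfies
\[
\psi(r)=\Gamma(r)\int_{B_r}Ig+I(r)\int_{\Omega\setminus B_r}\Gamma g
\asymp\int_\Omega\max\{r,|y|\}^{2-n}g(y)\,dy .
\]
Moreover, $|\psi_r|\le Cr^{1-n}\|g\|_1$, and $\psi/I$ is nonincreasing.

{\rm(ii)} For small $\ell>0$ let $W_\ell=(1-\Delta)^{-1}\zeta_\ell$, where $\zeta_\ell$ is
the multiple of $\zeta(r/\ell)$ with integral $1$. Then $W_\ell\asymp(r+\ell)^{2-n}$, and
$e^{t(\Delta-1)}W_\ell\ge cW_\ell$ for $0\le t\le\ell^2$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
The formula in (i) is variation of constants. It gives the stated bounds and
$(\psi/I)'=(\Gamma/I)'\int_{B_r}Ig\le0$. It also gives the first claim of (ii). Hence
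$(1-\Delta)W_\ell\le C\ell^{-2}W_\ell$, so that $e^{-Ct/\ell^2}W_\ell$ is a subsolution.
\end{proof}

Put $s=|B_r|$, $k=|\partial B_r|^2=c_ns^{2-2/n}$ and $\xi=\int_{B_r}J$. We differentiate
radial functions with respect to $r$, $s$ or $\xi$, but an argument such as in $G(L)$
always denotes the radius. Define
\[
U=\int_{B_r}u,\quad G=\int_{B_r}uw,\quad H=\int_{B_r}v,\quad\Phi=\int_{B_r}\varphi,\quad
\cF=kD(u)u_s,
\]
\[
A(t)=\int_\Omega Iuw,\qquad S(t)=\int_\Omega(I-1)uw .
\]
Integration over $B_r$ and Lemma \ref{green} yield
\begin{gather}
U_t=\cF+u(G-H)-G-U+\Phi,\qquad-kv_s=G-H,\label{mass}\\
A-J(G-H)=\int_{\Omega\setminus B_r}Iuw
+J\int_{B_r}I\cdot\int_{\Omega\setminus B_r}\Gamma uw,\label{sink}\\
H(r)=\int_\Omega\Gamma_r\,uw,\qquad
\Gamma_r(y):=(1-\Delta)^{-1}\mathbf 1_{B_r}(y)\le Cs\max\{r,|y|\}^{2-n}.\label{Hrep}
\end{gather}
The function $\Gamma_r$ is radially decreasing, because it equals $1-cI$ with $c>0$ in
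$B_r$ and $\Gamma\int_{B_r}I$ outside.

Finally, we recall the Poincar\'e-Miranda theorem \cite{Mi}. A continuous map from a box in
$\R^N$ to $\R^N$ has a zero if, for each $i$, its $i$-th component is $\le0$ on the lower
$i$-th face and $\ge0$ on the upper $i$-th face.

\section{Finite time blow-up for the parabolic-elliptic-parabolic system}

\subsection{Selecting parameters}

Let $1/\delta$ be a large integer, depending only on $n$, $m$ and $\ep$. Put
\[
\delta_i=\delta^{6-i}\quad(0\le i\le5),\qquad K=1/\delta_0 .
\]
After $\delta$ is fixed, we choose $\sigma_0>0$ small. Given a solution we define, as long
as $\sigma>0$,
\[
\sigma(t)=\sigma_0-\int_0^tA,\qquad L^{b+2\delta_1}=\sigma^K,\qquad r_0=L^{1-\delta_5}.
\]
Thus $-\dot L/L$ is a constant multiple of $A/\sigma$.

Positive constants $c_*,C_*$ depend only on $n$ and $m$. Positive constants $c,C$ may also
depend on $R,\chi,D,\varphi$ and $\delta$, but not on $\sigma_0$, on $t$ or on the data.
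The symbol $o(1)$ refers to $\sigma_0\to0$ and is uniform in the same sense. We write
\[
X\lesssim_iX'\quad\text{or}\quad X'\gtrsim_iX\qquad\text{if}\qquad
X\le L^{-C_*\delta_i}X' .
\]
This notation absorbs the constants $C$, and $\sigma\gtrsim_01$. Only finitely many
constants $c_*,C_*$ occur, and we take $\delta$ so small that $C_*\delta_i<c_*\delta_{i+1}$
and $C_*\delta_5<c_*$ for all of them.

Let $Y=U-\xi$. The quantities to be controlled by the choice of the data are
\[
M(t)=Y|_{r=r_0(t)},\qquad Y_j(t)=\partial_\xi^jY|_{\xi=\sigma(t)}\quad(1\le j\le K-1).
\]
We want to keep them in the region
\begin{equation}\tag{T}\label{T}
M_-\le M\le M_+,\qquad|Y_j|\le\sigma^{K-j}\quad(1\le j\le K-1),
\end{equation}
where
\[
M_-=L^{n-a+\delta_2},\qquad
M_+=\begin{cases}L^{n-a+\delta_1}&\text{if }n-a\le2\quad\text{(Case I)},\\
L^{n-a-\delta_4}&\text{if }n-a>2\quad\text{(Case II)}.\end{cases}
\]
We shall show that the following bounds persist as long as \eqref{T} holds:
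\begin{align}
&w\ge\sigma^2(r+L)^{2-n}&&\text{in }\Omega,\tag{H1}\label{H1}\\
&z\le L^{-n-\delta_3}&&\text{in }\Omega,\tag{H2}\label{H2}\\
&|\cF/G+u-1|\le L^{b/4}u&&\text{for }r\le r_0,\tag{H3}\label{H3}\\
&|u-1|\le\tfrac12&&\text{for }r\ge r_0/2.\tag{H4}\label{H4}
\end{align}
Note that $\cF/G$ extends continuously to $r=0$.

For $\mathbf y\in[-1,1]^{K-1}$ put
\[
\mathcal Y(\xi)=2^K(\sigma_0-\xi)^K+\sum_{j=1}^{K-1}y_j\sigma_0^{K-j}
\frac{(\xi-\sigma_0)^j}{j!},\qquad
u_{\mathbf y}=1+\zeta\Big(\frac\xi{2\sigma_0}\Big)\big(J(1+\mathcal Y'(\xi))-1\big).
\]
Then $u_{\mathbf y}=1+o(1)$ and
$|(r\partial_r)^j(u_{\mathbf y}-1)|\le C_j(r^2+\sigma_0^{K-1})$. We call data as in Lemma
\ref{local} \emph{admissible} if, at $t=0$, we have $w_0=W_L$, $u_0=u_{\mathbf y}$ for
$r\ge r_0/4$ with some $\mathbf y$, and
\begin{equation}\label{adm}
|U_t|\lesssim_5L^bG,\qquad|\cF+(u-1)G|\lesssim_5L^buG\qquad\text{for }r\le r_0 .
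\end{equation}
Such data satisfy \eqref{H1}--\eqref{H4} strictly. They also satisfy $Y_\xi=\mathcal Y'$
for $r\ge r_0/4$ and $\xi\le2\sigma_0$.

\emph{In Lemmas \ref{core}--\ref{exit} we assume that the data are admissible, and that
$\sigma>0$, \eqref{T} and \eqref{H1}--\eqref{H4} hold on an interval
$[0,t_1]\subset[0,\Tm)$. All statements refer to $t\in[0,t_1]$.} Since
$\int_0^{t_1}A\le\sigma_0$, \eqref{z} gives $z\ge0$ and $\|z\|_1\le2$. By Lemma
\ref{green}, $w/I$ and $v/I$ are nonincreasing, and
\begin{equation}\label{basic}
w+r|w_r|\le Cr^{2-n},\qquad v+r|v_r|\le CAr^{2-n},\qquad v\ge cr^{2-n}G,\qquad v\ge cA .
\end{equation}

\subsection{The structure of the core}

Let $\Pi(h)=\int_2^h\frac{D(y)}{y-1}\,dy$ and $c_0=(\frac{m-1}d)^p$. Then $\Pi$ maps
$(1,\infty)$ onto $\R$, and $h\sim c_0\Pi(h)^p$ as $h\to\infty$.

\begin{lemma}\label{core}
There is $\varrho=\varrho(t)\lesssim_4L$ such that $u$ decreases on $[0,\varrho]$,
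$u(\varrho)=2$, $u\le2$ for $r\ge\varrho$, $U(\varrho)=(1+o(1))M$, and $u=1+o(1)$ on
$[2\varrho,r_0]$. In $B_{r_0}$ we have
\begin{equation}\label{c1}
u\ge1-o(1),\quad U\gtrsim_5L^{-a}s,\quad G\gtrsim_5L^{2-n}U,\quad suw\le CG,\quad
H\le Cr_0^2G .
\end{equation}
For fixed $\mu\in(0,1/I(R))$, the set $\cB_\mu=\{v\ge v(\varrho)/\mu\}$ is empty or a closed
ball about $0$, and
\begin{gather}
u\le(1+o(1))c_0v^p\le CA^pr^{-P}\ \text{ in }\Omega,\qquad
u\ge(1-\mu)c_0v^p\ \text{ in }\cB_\mu,\label{c2}\\
u^{m-1}\ge cr^{2-n}G,\qquad u^{m-2}\ge cr^2w\qquad\text{for }r\le\varrho/2,\label{c3}\\
\|u\|_\infty^{m-2}\le C\int_\Omega r^{2-n}w,\qquad S\le C\varrho^2A+C,\label{c4}\\
\|w\|_\infty\lesssim_3L^{2-n},\qquad\|u\|_\infty\lesssim_3L^{-a},\qquad
\|v\|_\infty\lesssim_3L^{4-n-a},\label{c5}\\
L^{2-a}\lesssim_2G(2L)\le A\lesssim_3L^{2-a}.\label{c6}
\end{gather}
Finally, if $M\le L^{n-a+\delta_i}$ with $i\in\{1,2\}$, then
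$\varrho\le L^{1+c_*\delta_i}$.
\end{lemma}

\begin{proof}
\emph{Step 1: The shape of $u$.} By \eqref{H3}, in $B_{r_0}$ we have $u_s<0$ where
$u\ge1+2L^{b/4}$, and $u_s>0$ where $u\le1-2L^{b/4}$. Since $r_0^n=o(M_-)$, necessarily
$u(0)>2$. Together with \eqref{H4} this gives a radius $\varrho<r_0/2$ with the stated
monotonicity. It also gives $u\ge1-2L^{b/4}$, $U(\varrho)=(1+o(1))M$, $su\le CU$ and
$U/s\ge M/(2|B_{r_0}|)$ in $B_{r_0}$. With \eqref{H1} and the monotonicity of $w/I$ we
obtain the first four bounds in \eqref{c1}.

Next, $uw\le CG(r)/s$ on $B_{r_0}\setminus B_r$, and $uw\le C|y|^{2-n}$ outside $B_{r_0}$.
So \eqref{Hrep} yields $H\le Cr_0^2G+Csr_0^{4-n}\le Cr_0^2G$.

\emph{Step 2: The pressure balance.} By \eqref{mass} and \eqref{c1},
$-kv_s=(1+o(1))G$ in $B_{r_0}$. By \eqref{H3}, $-k\Pi(u)_s=(1+o(1))G$ in $B_\varrho$. Hence
\[
\Pi(u)=(1+o(1))(v-v(\varrho))\qquad\text{in }B_\varrho .
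\]
We have $v\ge cG(r_0)\gtrsim_5L^{2-a}$ everywhere, while $u\le2$ and
$v\le I(R)v(\varrho)$ outside $B_\varrho$. As $p<1$, this proves \eqref{c2} and the claim
on $\cB_\mu$. For $r\le\varrho/2$, integration of $\Pi(u)_r$ over $(r,2r)$ gives the first
bound in \eqref{c3}. The second then follows from $G\ge csuw$. The first bound in
\eqref{c4} follows from $u(0)^{m-1}\le Cv(0)\le Cu(0)\int r^{2-n}w$. The second holds
because $uw\le Cr^{2-n}$ for $r\ge\varrho$.

\emph{Step 3: Sizes.} By Lemma \ref{green},
$\|w\|_\infty\le CL^2\|z\|_\infty+CL^{2-n}\|z\|_1$. Thus \eqref{H2} and \eqref{basic} give
$w\lesssim_3(r+L)^{2-n}$, and \eqref{c5} follows. By \eqref{c2},
$A\le CA^p\int r^{-P}w\lesssim_3A^pL^{2-P}$. In view of \eqref{expo}, this is the upper
bound in \eqref{c6}. If $\varrho\le2L$, then $U(2L)\ge M_-/2$. Otherwise
$u(L)\gtrsim_0L^{-a}$ by \eqref{c3} and \eqref{H1}. In both cases \eqref{H1} gives the
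lower bound in \eqref{c6}.

Using \eqref{c3} at $r=\varrho/2$, we find
\[
M\ge c\varrho^nu(\varrho/2)\gtrsim_0L^{n-a}
\min\big\{(\varrho/L)^{n-a},\ (\varrho/L)^{n+\frac2{m-2}}\big\},
\]
which proves both estimates of $\varrho$. Finally, suppose that $u\ge1+2L^{b/4}$ on all of
$[\varrho,2\varrho]$. Then by \eqref{H3}, $\Psi(u)$ drops on this interval by at least
$cL^{b/4}\varrho^{2-n}G(\varrho)>\Psi(2)$, which is impossible. So $|u-1|\le2L^{b/4}$ on
$[2\varrho,r_0]$ by Step 1.
\end{proof}

Since $2+\frac{2\eta}n<2+\eta<a-2<2+2\eta$, it follows from \eqref{c6} that
\begin{equation}\label{speed}
A\ge\sigma^{-K(1+\eta/n)},\qquad A\ge L^{-2-c_*}r_0^{-\eta-c_*},\qquad
\Big|\frac d{dt}r_0^{2+2\eta}\Big|\le1 .
\end{equation}
In particular $t_1\le\sigma_0$, so the derivatives of $\varphi$ are bounded on $[0,t_1]$.

\subsection{Estimates outside the core}

A point outside the core may have been inside it at an earlier time. For this reason we
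obtain smoothness only on the length scale $r^{1+\eta}$. Put
$\partial=r^{1+\eta}\partial_r$ and $\alpha=r^{-2-2\eta}$. On radial functions,
$\Delta=\alpha(\partial^2+(n-2-\eta)r^\eta\partial)$.

\begin{lemma}\label{reg}
There is $R_1\in(0,R/4)$, independent of $\sigma_0$, such that
\[
|\partial^ju|+r^{n-2}|\partial^jw|\le C\qquad\text{for }r_0\le r\le R_1,\quad0\le j\le K+1 .
\]
\end{lemma}

\begin{proof}
Let $\cR_\lambda=\{\lambda r_0(t)\le r\le R_1/\lambda,\ 0\le t\le t_1\}$. The bounds of
order $0$ hold in $\cR_{1/2}$. There we also have $-v_r\ge cAr^{1-n}$, because the right
side of \eqref{sink} is bounded. Let $j\ge1$ and
$\frac12\le\lambda<\lambda'<\lambda''\le1$. We assume the bounds of order less than $j$ in
$\cR_\lambda$ and prove those of order $j$ in $\cR_{\lambda''}$.

\emph{Step 1: Estimating $v$ and $w$.} From $\Delta v=v-uw$ and \eqref{basic} we get
$|\partial^iv|\le CAr^{2-n}$ in $\cR_\lambda$ for $i\le j+1$. Let $(x,t)\in\cR_{\lambda'}$
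and $\ell=c|x|^{1+\eta}$ with $c$ small. By the last inequality in \eqref{speed}, the
cylinder $B_\ell(x)\times[(t-\ell^2)_+,t]$ lies in $\cR_\lambda$.

Multiply $\gamma v$, and also $w_0$ if the cylinder reaches time $0$, by a cutoff function
supported in $B_\ell(x)$ and equal to $1$ on $B_{\ell/2}(x)$. Let $\tilde w$ be the
corresponding Duhamel integral for $\partial_t-\Delta+1$ in $\R^n$, started at the bottom
of the cylinder. Since $\int A\,dt\le\sigma_0$, we have
$\ell^i|\nabla^i\tilde w|\le C|x|^{2-n}$ for $i\le j$. The difference $w-\tilde w$ is
$O(|x|^{2-n})$ and solves the homogeneous equation in $B_{\ell/2}(x)$. It has zero initial
values there if the cylinder reaches time $0$. Interior estimates for the heat equation
now give $|\partial^jw|\le Cr^{2-n}$ in $\cR_{\lambda'}$.

\emph{Step 2: The equation for the derivatives of $u$.} Put $\psi_i=\partial^i\Psi(u)$,
$V=-r^{-1-\eta}v_r$ and $\cP=\partial_t-\alpha D(u)\partial^2-V\partial$. By \eqref{sys2},
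\[
\cP\psi_0=(n-2-\eta)\alpha r^\eta D(u)\psi_1+D(u)f,\qquad
\partial V=-(n+\eta)r^\eta V+uw-v .
\]
Hence $\partial V\le-cAr^{-n}$, and $|\partial^iV|\le CAr^{-n}$ for $1\le i\le j$. The
derivative of $D(u)f$ with respect to $u$ is $O(Ar^{2-n})$, so it is dominated by
$|\partial V|$ once $R_1$ is small. Differentiating, we obtain in $\cR_{\lambda'}$, with a
coefficient $V_j\ge cAr^{-n}$,
\begin{align*}
|\cP\psi_j+V_j\psi_j|&\le CAr^{-n}+C\alpha(1+|\psi_j|)(1+|\psi_j|+|\partial\psi_j|),\\
|\cP\psi_{j-1}|&\le CAr^{-n}+C\alpha(1+|\psi_j|).
\end{align*}

\emph{Step 3: A Bernstein argument.} Choose a cutoff function
$\omega=\omega_1(r/r_0)\,\omega_2(r+C_0(\sigma_0-\sigma))$ with values in $[0,1]$,
supported in $\cR_{\lambda'}$ and equal to $1$ on $\cR_{\lambda''}$, where
$\omega_1'\ge0\ge\omega_2'$. Near $r=r_0$ we have
$-v_r/r\ge cAr_0^{-n}\ge|\dot r_0|/r_0$. Near $r=R_1$ we have $|v_r|\le C_0A$ if $C_0$ is
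large. Thus $\omega_t+v_r\omega_r\le0$. Also $|\partial\omega|+|\partial^2\omega|\le C$,
and so $\cP\omega\le C\alpha$.

Let $g=N_2-e^{N_1\psi_{j-1}}$, $\tau=N_1e^{N_1\psi_{j-1}}/g$ and $\Theta=N_3g/\omega$. The
constants $N_i$ will be large, with $\tau\le1\le g$. For large $N_3$ we have
$|\psi_j|<\Theta$ at $t=0$. At a first point where $|\psi_j|=\Theta$ we have
\[
\cP|\psi_j|\ge\cP\Theta,\qquad\frac1\omega\le\frac\Theta{N_3},\qquad
|\partial\psi_j|\le\Theta\Big(\tau\Theta+\frac C\omega\Big).
\]
Since $\cP g/g=N_1\tau\alpha D(u)\psi_j^2-\tau\cP\psi_{j-1}$, Step 2 gives at this point
\begin{align*}
\cP|\psi_j|/\Theta&\le-cAr^{-n}+C\tau\alpha\Theta^2+C\alpha\Theta^2/N_3,\\
\cP\Theta/\Theta&\ge-C\tau Ar^{-n}+cN_1\tau\alpha\Theta^2-C\alpha\Theta^2/N_3,
\end{align*}
with $c,C$ independent of the $N_i$. Recall that $\psi_{j-1}$ is bounded. We first take
$N_1$ large, then $N_2$ so large that $\tau$ is small, and then $N_3$ large compared with
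$1/\inf\tau$. This gives a contradiction. Hence $|\psi_j|\le N_2N_3$ in $\cR_{\lambda''}$.
\end{proof}

We can now follow the incoming cells along characteristics.

\begin{lemma}\label{inflow}
We have $u=1+o(1)$ for $r\ge r_0/2$, so \eqref{H4} holds strictly. Moreover,
\begin{gather}
\dot Y_j=o(A\sigma^{K-j-1})\qquad(1\le j\le K-1),\label{Yj}\\
S-CA\sigma^{K-1}\le\dot M\le S-A\sigma^{K-1},\label{Mdot}\\
|U_t|\lesssim_5L^{2-a+b}\qquad\text{at }r=r_0 .\label{Ubd}
\end{gather}
\end{lemma}

\begin{proof}
Since $u=J(1+Y_\xi)$, equation \eqref{mass} can be written as
\begin{equation}\label{transport}
Y_t-AY_\xi=S(t)+\mathcal E,\qquad
\mathcal E=u\Big(G-H-\frac AJ\Big)+\int_{\Omega\setminus B_r}uw+\cF-U+\Phi .
\end{equation}
Here $\cF=|\partial B_1|r^{n-2-\eta}\partial\Psi(u)$ and $\eta<n-2$. By \eqref{sink} and
Lemma \ref{reg}, $|\partial^j\mathcal E|\le C$ for $j\le K$. Therefore
\begin{equation}\label{Ebd}
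|\partial_\xi^j\mathcal E|\le C\xi^{-j(1+\eta/n)}\qquad
\text{for }r_0\le r\le R_1,\quad0\le j\le K .
\end{equation}
The characteristics of \eqref{transport} are the curves $\xi-\sigma(t)=\text{const}$. The
curve $r=r_0(t)$ has $\xi$-speed $O(Ar_0^n/\sigma)=o(A)$. So a characteristic followed
backward from a point with $r_0\le r\le R_1/2$ stays in the region of \eqref{Ebd}.

Along $\xi=\sigma$, \eqref{Ebd} and \eqref{speed} give \eqref{Yj}. Backward characteristics
remain in the set $\sigma/2\le\xi\le\sigma$ if they start there, so the same estimates give
$\partial_\xi^KY=(-2)^KK!+o(1)$ in this set. By Taylor's formula and \eqref{T},
\[
|Y_\xi+2K\sigma^{K-1}|\le3\sigma^{K-1}\qquad\text{at }\xi=\sigma/2 .
\]
At $t=0$ we have $-C\sigma_0^{K-1}\le\mathcal Y'\le-K\sigma_0^{K-1}$ on $[0,\sigma_0/2]$.

Along any of the above characteristics, \eqref{Ebd} and \eqref{speed} yield
$|dY_\xi/d\xi|\le CL^{2+c_*}\xi^{-1+c_*/n}$. Hence
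\begin{equation}\label{change}
Y_\xi\text{ changes by at most }CL(t')^{2+c_*}\text{ after time }t' .
\end{equation}
The backward characteristic from $(r_0(t),t)$ meets $\xi=\sigma/2$, or the initial line, at
a time $t'$ with $\sigma(t')\le2\sigma(t)$. Since $L^{2+c_*}=o(\sigma^{K-1})$, we conclude
that
\[
-C\sigma^{K-1}\le Y_\xi\le-2\sigma^{K-1}\qquad\text{at }r=r_0 .
\]
At $r=r_0$ we have $U_t=AY_\xi+S+O(1)$ and $\dot M=U_t+o(A)Y_\xi$, while
$1=o(A\sigma^{K-1})$. This proves \eqref{Mdot}. With \eqref{c4} and \eqref{c6} it also
proves \eqref{Ubd}.

Finally, $J$ changes by $o(1)$ along characteristics. So \eqref{change} with $t'=0$ gives
$u=1+o(1)$ on $[r_0,R_1/2]$. For $r\ge R_1/2$ we have $|f|\le CA$, and the maximum
principle in \eqref{sys2} gives $|u-1|\le o(1)+C\sigma_0$. The interval $[r_0/2,r_0]$ is
covered by Lemma \ref{core}.
\end{proof}

\subsection{Estimates inside the core}

\begin{lemma}\label{steady}
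Let $\Lambda=L^{2-n+b/2}$. Then $|U_t|\le\Lambda U$ for $r\le r_0$, and \eqref{H3} holds
strictly.
\end{lemma}

\begin{proof}
We work in $B_{r_0}$ with the operator
\[
\cL\psi=\psi_t-k(D(u)\psi_s)_s-(G-H)\psi_s .
\]
Differentiating \eqref{mass} in $t$ and in $s$, we find
\begin{equation}\label{LU}
\cL U_t=(u-1)G_t-uH_t-U_t+\Phi_t,\qquad s\cL u=\Big(2-\frac2n\Big)\cF+sf .
\end{equation}
By \eqref{H3}, \eqref{mass}, \eqref{c1} and $sv\le CH$, we have
\[
\cF=-(u-1)G+o(uG),\qquad U_t=o(uG),\qquad|s\cL u|\le CuG .
\]

\emph{Step 1: A supersolution.} Let $h=U-s(N+1/u)$ with a constant $N$. Then
$h=(1-o(1))U$ by \eqref{c1}. We claim that, for a suitable $N$,
\begin{equation}\label{Lh}
\cL h\ge\frac m2\,uG .
\end{equation}
Writing $D=D(u)$, we compute
\[
\cL h=U_t-\Big(1+\frac{uD'}D\Big)\cF-u(G-H)+\Big(N+\frac1u\Big)\Big(G-H+\frac{D'}D\cF\Big)
+\frac{s\cL u-2\cF}{u^2}+\frac{2s\cF^2}{kDu^3}.
\]
Hence, with $C$ independent of $N$,
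\[
\frac{\cL h}G\ge(u-1)\frac{uD'}D+N\Big(1-(u-1)\frac{D'}D\Big)+\frac{2s\cF^2}{kDu^3G}
-C-o(1)u .
\]
Choose $u_1>1$ such that the factor of $N$ is at least $\frac12$ for $|u-1|\le u_1-1$. For
large $N$, \eqref{Lh} then holds where $u\le u_1$. By \eqref{D} and $m-1>\frac m2$, there is
$u_2=u_2(N)>2$ such that it also holds where $u\ge u_2$.

If $u_1\le u(r)\le u_2$, then $|\cF|\ge cG$. Moreover $u\le u_2$ on $[r,r_0]$, so that
$U(r)\ge M/2$ and $G\gtrsim_5L^{2-a}$. The third term is then at least $cr^{2-n}G$, which
tends to infinity as $\sigma_0\to0$. This proves \eqref{Lh}.

\emph{Step 2: The nonlocal terms.} Suppose that $|U_t|\le\Lambda U$ in $B_{r_0}$ at some
time. Let $\psi\ge0$ be such that $\psi/I$ is nonincreasing. Then
$|\psi_s|\le-\psi_s+2\psi I_s$ and $\psi U\le C\int_{B_r}\psi u$. Two integrations by parts
give
\[
\Big|\int_{B_r}\psi u_t\Big|\le\Lambda\Big(\psi U+\int_0^s|\psi_s|U\Big)
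\le(1+o(1))\Lambda\int_{B_r}\psi u\qquad(r\le r_0).
\]
In $B_{r_0}$, \eqref{z}, \eqref{c5}, \eqref{H1} and \eqref{H2} give
$|w_t|/w\lesssim_5L^{2-a}$. Since $n-a>b/2$, this means $|w_t|=o(\Lambda w)$. Taking
$\psi=w$ we obtain $|G_t|\le(1+o(1))\Lambda G$. Taking $\psi=\Gamma_rw$ in \eqref{Hrep} we
obtain
\[
|H_t|\le2\Lambda H+Cs\Big|\int_{\Omega\setminus B_{r_0}}\Gamma(uw)_t\Big| .
\]
The last integral is $O(Ar_0^{4-2n})$. For the part with $w_t$ this follows from \eqref{z}
and \eqref{basic}. In the other part we insert
$u_t=\Delta\Psi(u)-\nabla\cdot(u\nabla v)-u-uw+\varphi$ and move the outer derivatives onto
$\Gamma w$. Outside $B_{r_0}$ we have $u\le2$, $|\nabla v|\le CAr^{1-n}$,
$|\nabla(\Gamma w)|\le Cr^{3-2n}$ and $\int|\Delta(\Gamma w)|\le Cr_0^{2-n}$, and the flux
$\cF+u(G-H)$ through $\partial B_{r_0}$ is $O(A)$. These bounds give the claim.

By \eqref{c1} and \eqref{c6}, $sAr_0^{4-2n}\lesssim_5L^{2-b/2}\Lambda G$. So
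$H_t=o(\Lambda G)$. Since $|u-1|\le u$, \eqref{LU} yields
\begin{equation}\label{LUt}
|\cL U_t|\le(1+o(1))\Lambda uG .
\end{equation}

\emph{Step 3: Comparison.} Let $\psi=\Lambda h\pm U_t$. The function $\psi/s$ is smooth in
$x$. It is positive at $t=0$ by \eqref{adm}. It is positive at $r=r_0$ by \eqref{Ubd},
because $\Lambda h\gtrsim_2L^{2-a+b/2}$ there. Suppose that it vanishes, for one of the two
signs, at a first time. At that time Step 2 applies. Since $\dot\Lambda>0$ and $m>2$,
\eqref{Lh} and \eqref{LUt} give $\cL\psi\ge c\Lambda uG$.

But $\cL\psi\le0$ at a zero with $0<r<r_0$. At a zero with $r=0$ we have
$(\psi/s)_t\le0$ and $\psi/s=c'r^2+O(r^4)$ with $c'\ge0$, so that
$\lim_{r\to0}\cL\psi/s\le0$. Both cases are impossible. Thus
$|U_t|\le\Lambda h\le\Lambda U$. By \eqref{mass} and \eqref{c1},
\[
|\cF+(u-1)G|\le\Lambda U+uH+U+\Phi\lesssim_5L^{b/2}uG .\qedhere
\]
\end{proof}

\begin{lemma}\label{wlow}
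We have $w\ge c\sigma(r+L)^{2-n}$, so \eqref{H1} holds strictly.
\end{lemma}

\begin{proof}
Let $t'$ be the first time with $\sigma(t')\le2\sigma(t)$. On $[t',t]$ all values of $L$
are comparable, and $t-t'\le L(t)^2$ by \eqref{speed}. If $t'=0$, the claim follows from
$w_0=W_{L(0)}$ and Lemma \ref{green}(ii). Otherwise $\int_{t'}^tA=\sigma(t)$, and we claim
that
\begin{equation}\label{budget}
\int_{t'}^tL^{-2}S=o(\sigma(t)).
\end{equation}
In Case I, Lemma \ref{core} gives $\varrho=o(L)$, so $L^{-2}S=o(A)$ by \eqref{c4}. In Case
II we have $M_+\le\sigma^K$. Then \eqref{Mdot} gives
$\int_{t'}^tS\le M(t)+C\sigma^K\le CL^{2+2\delta_1}$, and $L^{2\delta_1}=o(\sigma)$. This
proves \eqref{budget}.

Since $A-G(L)=S+\int_{\Omega\setminus B_L}uw\le CL^{-2}S$, we get
$\int_{t'}^tG(L)\ge\sigma(t)/2$. By Lemma \ref{green}(i), $v\ge cG(L)W_{L(t)}$ on $[t',t]$.
Duhamel's formula for $w$ and Lemma \ref{green}(ii) finish the proof.
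\end{proof}

The next lemma shows that $w$ does not concentrate on a scale much smaller than $L$. Its
proof rests on the inequality $q<\frac{2n}{n-2}$, that is, on $m>\frac{n+2}4$.

\begin{lemma}\label{nofocus}
Inequality \eqref{H2} holds strictly.
\end{lemma}

\begin{proof}
\emph{Step 1: A Sobolev quotient.} Put
\[
E=\int_\Omega(|\nabla w|^2+w^2),\qquad F=\int_\Omega w^q,\qquad X=\int_\Omega uw^2,\qquad
Z=\int_\Omega vw^{q-1}.
\]
We have $\int zv=X$. By \eqref{c5}, $\int zw^{q-1}\lesssim_3L^{(2-n)(q-1)}$. By
\eqref{basic}, \eqref{c6} and \eqref{H1}, $Z\gtrsim_2L^{4-a}L^{(2-n)(q-1)}$. As $a>4$,
\eqref{z} gives
\begin{equation}\label{EF}
\dot E\le2\gamma X,\qquad\dot F=(1-o(1))q\gamma Z .
\end{equation}

A hat indicates that lengths are measured in units of $L$, with
\begin{gather*}
\hat u=L^au,\quad\hat v=L^{n-4+a}v,\quad\hat w=L^{n-2}w,\quad\hat A=L^{a-2}A,\quad
\hat M=L^{a-n}M,\\
\hat E=L^{n-2}E,\quad\hat F=L^{q(n-2)-n}F,\quad\hat X=L^{n-4+a}X .
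\end{gather*}
Sobolev's inequality, the first three bounds in \eqref{basic}, \eqref{c2}, \eqref{c3} and
the first bound in \eqref{c4} are invariant under this rescaling. Sobolev's inequality and
the monotonicity of $w/I$ give
\begin{equation}\label{GN}
\hat w\le C\min\{\hat E^{1/2}\hat r^{-\frac{n-2}2},\ \hat r^{2-n}\},\qquad
\hat F\le C\hat E^\vartheta,\qquad\vartheta:=q-\frac n{n-2}<\frac q2 .
\end{equation}
Also $\hat F\gtrsim_01$ by \eqref{H1}. Fix $\theta\in(2/q,1/\vartheta)$, and then
$\mu\in(0,1/I(R))$ with $(1-\mu)^{-4}\le q\theta/2$. We shall estimate
\[
Q=\hat E\hat F^{-\theta}=L^{(n-2)(1-\theta\vartheta)}EF^{-\theta}.
\]

\emph{Step 2: Times at which $\int_{\cB_\mu}w^q\ge(1-\mu)F$.} Testing $v-\Delta v=uw$ by
$w^2/v$ gives Picone's inequality $\int uw^3/v\le E$. By H\"older's inequality and
\eqref{c2},
\[
X\le(1+o(1))c_0Z^pF^{1-p},\qquad
\Big(\int_{\cB_\mu}w^q\Big)^{2-p}\le Z^{1-p}\int_{\cB_\mu}v^{p-1}w^3
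\le\frac{Z^{1-p}E}{(1-\mu)c_0}.
\]
Hence $XF\le(1+o(1))(1-\mu)^{-3}ZE$. By \eqref{EF}, $\dot E/E\le\theta\dot F/F$, and so
$\dot Q<0$.

\emph{Step 3: The remaining times.} We claim that at these times
$\hat X\lesssim_2\hat E^{1/2}$. In this step we use the rescaled quantities and omit the
hats. Let $r_1\ge0$ be the radius of $\cB_\mu$, with $r_1=0$ if this set is empty. Then
$\int_{r>r_1}w^q\ge\mu F$.

Define $\ell$ by $A=\ell^{2-a}$. Then $\ell\lesssim_21$ by \eqref{c6}, and
$A^p\ell^{2-P}=A$. By \eqref{c2}, the region $r>N\ell$ contributes at most $CN^{2-P}A$ to
$A$. So for a large constant $N$, H\"older's inequality and $Pq/(q-1)<2P<n$ give
\[
cA\le G(N\ell)\le CA^p\int_{B_{N\ell}}r^{-P}w\le CA^pF^{1/q}\ell^{n-n/q-P}.
\]
Thus $F\ge c\ell^{n-q(n-2)}$. On the other hand $\mu F\le Cr_1^{n-q(n-2)}$, and therefore
$r_1\le C\ell$. At a radius $N'\ell>\max\{r_1,N\ell\}$, \eqref{basic} now yields
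\[
cA\ell^{2-n}\le v(N'\ell)\le v(\varrho)/\mu\le CA\varrho^{2-n},
\]
so $\varrho\le C\ell$. By \eqref{T} and \eqref{c2},
\[
1\lesssim_2M\le CA^p\varrho^{n-P}\le C\ell^{n-a}.
\]
Since $a<n$, we obtain in turn $\ell\gtrsim_21$, $A\lesssim_21$, $\varrho\gtrsim_21$ and
$v(\varrho)\lesssim_21$.

It follows that $u\lesssim_21$ for $r>r_1$. We use \eqref{c3} for $r\le\varrho/2$ and
\eqref{basic} for $r\ge\varrho/2$ to get
\[
w\lesssim_2\min\{r^{-2},r^{2-n}\}\le r^{-\beta}\qquad\text{for }r>r_1 .
\]
By \eqref{expo}, this gives $\|w\|_{L^{n/\beta}(r>r_1)}\lesssim_21$. If $r_1>0$, it also
gives $F\lesssim_2r_1^{n-\beta q}$, and hence
$\|w\|_{L^{n/\beta}(B_{r_1})}\le CF^{1/q}r_1^{\beta-n/q}\lesssim_21$. Since
$\frac\beta n+\frac{(p+1)(n-2)}{2n}=1$, we have
\[
\int uwv\le C\int wv^{p+1}\le C\|w\|_{n/\beta}\|v\|_{\frac{2n}{n-2}}^{p+1}
\lesssim_2\Big(\int uwv\Big)^{\frac{p+1}2}.
\]
Here we used that $\int uwv$ is the square of the rescaled $H^1$ norm of $v$. As $p<1$, it
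follows that $\int uwv\lesssim_21$. Finally, $X$ is the $H^1$ scalar product of $v$ and
$w$, which proves the claim.

\emph{Step 4: Conclusion.} At the times of Step 3, \eqref{EF} and \eqref{c6} give
\[
\dot F\ge0,\qquad\dot E/E\lesssim_2L^{2-a}\hat E^{-1/2},\qquad
-\dot L/L\gtrsim_2L^{2-a}.
\]
Also $\hat E\gtrsim_0Q$. Together with Step 2, this shows that $\dot Q<0$ whenever
$Q\ge L^{-C_*\delta_2}$. Since $Q(0)\le C$ and $L$ decreases, $Q\lesssim_21$. By
\eqref{GN}, $\hat E^{1-\theta\vartheta}\le CQ$. Hence $\hat E\lesssim_21$ and
$\hat w\lesssim_2\hat r^{-\beta}$.

Let $\ell=L^{\delta_3/(\beta+2)}$. By \eqref{H2}, $-\Delta\hat w\le\ell^{-\beta-2}$ in the
rescaled variable. So $\hat w(0)\le\hat w(\ell)+\ell^{-\beta}$, and therefore
$\hat w\lesssim_2(\hat r+\ell)^{-\beta}$. Now \eqref{c4} and \eqref{expo} yield
$\|\hat u\|_\infty\lesssim_2\ell^{-P/2}$. Thus
\[
\frac{\|uw\|_\infty}A\lesssim_2L^{-n-\theta'\delta_3},\qquad
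\theta'=\frac{\beta+P/2}{\beta+2}<1 .
\]
Since $\int A\,dt\le\sigma_0$, \eqref{z} gives
$\|z\|_\infty\lesssim_2L^{-n-\theta'\delta_3}$, which improves \eqref{H2}.
\end{proof}

\subsection{Blow-up phenomenon}

We first show that solutions cross the boundary of \eqref{T} transversally.

\begin{lemma}\label{exit}
If one of the inequalities in \eqref{T} is an equality at $t_1$, then it is violated for
all $t>t_1$ close to $t_1$.
\end{lemma}

\begin{proof}
For $Y_j$ this follows from \eqref{Yj} and
$\frac d{dt}\sigma^{K-j}\le-A\sigma^{K-j-1}$. For $M$ we use \eqref{Mdot} and
$-\dot M_\pm\asymp AM_\pm/\sigma$.

Let $M=M_-$. Then $\varrho\le L^{1+c_*\delta_2}$, so $S=o(A\sigma^{K-1})$ by \eqref{c4}.
Also $M_-=o(\sigma^K)$. Hence $\dot M<\dot M_-$.

Let $M=M_+$ in Case I. Then $\sigma^K=o(M_+)$, so $\dot M\ge-CA\sigma^{K-1}>\dot M_+$.

Let $M=M_+$ in Case II. From $M\le C\|u\|_\infty\varrho^n$ and \eqref{c5} we get
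$\varrho/L\gtrsim_3L^{-\delta_4/n}$. In particular $\varrho/2>2L$. By \eqref{c3} and
\eqref{c6}, $u(\varrho/2)\gtrsim_2\varrho^{-P}L^{P-a}$. Therefore
\[
S\ge c\varrho^{n+2}(uw)(\varrho/2)\gtrsim_2L^{4-a}(\varrho/L)^{4-P}
\gtrsim_3AL^{2-(4-P)\delta_4/n}.
\]
Since $P<4$ and $\sigma^{K-1}\le L^2$, we have $A\sigma^{K-1}=o(S)$. Hence
$\dot M>0>\dot M_+$.
\end{proof}

Next we construct the data. In the following lemma all quantities are taken at $t=0$. Let
\[
\mathcal K=[0,1]\times[L^{-a+\delta_5},L^{-a-\delta_5}]\times[-1,1]^{K-1},
\]
with points $(y_0,u_*,\mathbf y)$.

\begin{lemma}\label{data}
There are a continuous function $\mathcal C:\mathcal K\to\R$ and a continuous family of
smooth data indexed by $\mathcal K$, with $w_0=W_L$ and $u_0=u_{\mathbf y}$ for
$r\ge r_0/4$, such that:
\begin{itemize}
\item[\rm(i)] $\mathcal C<0$ if $y_0=0$, and $\mathcal C>0$ if $y_0=1$;
\item[\rm(ii)] $M<M_-$ if $u_*=L^{-a+\delta_5}$, and $M>M_+$ if $u_*=L^{-a-\delta_5}$;
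\item[\rm(iii)] the data are admissible if $\mathcal C=0$ and $M\le M_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $v_*=2y_0u_*\int_\Omega\Gamma w_0\le Cu_*L^{4-n}$. Let $\tilde v$ be the smooth radial
solution of
\[
\Delta\tilde v=\tilde v-\tilde uw_0,\qquad\tilde v(0)=v_*,\qquad
\tilde u:=\Pi^{-1}\big(\Pi(u_*)+\tilde v-v_*\big).
\]
It exists on all of $\Omega$, because $\Pi^{-1}$ grows sublinearly. We have
$\Delta\tilde v(0)<0$. As long as $\tilde v\le v_*$ we have $\tilde u\le u_*$, and variation
of constants gives $|\tilde v|\le Cu_*L^{4-n}$ and $|\Delta\tilde v|\le Cu_*L^{2-n}$. In
this range, therefore, $\tilde u\ge u_*/2$ for $r^2\le cu_*^{m-2}L^{n-2}$, and
$u_*^{m-2}L^{n-2}\gtrsim_5L^2$. It follows that
\[
\tilde G:=\int_{B_r}\tilde uw_0\gtrsim_5u_*L^{2-n}s,\qquad
-k\tilde v_s=(1+o(1))\tilde G\qquad(r\le r_0).
\]
So $\tilde v$ decreases on all of $[0,r_0]$, and these estimates hold there. As in Lemma
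\ref{core}, \eqref{c3} holds for $\tilde u$, with
$\tilde\varrho=\sup\{r\le r_0:\tilde u(r)\ge2\}$ in place of $\varrho$. Define
\[
u_0=\zeta(8r/r_0)\,\tilde u+\big(1-\zeta(8r/r_0)\big)u_{\mathbf y},\qquad
\mathcal C=v_*-\int_\Omega\Gamma u_0w_0=v_*-v(0).
\]
Since $0<u_0\le u_*$, (i) holds.

For the smallest $u_*$, \eqref{c3} at $r=L$ forces $\tilde\varrho\le2L$. Hence
$M\le Cu_*L^n+Cr_0^n<M_-$. For the largest $u_*$ we have $|\tilde v-v_*|=o(u_*^{m-1})$, so
$\tilde u\ge u_*/2$ in $B_{r_0}$ and $M>M_+$. This proves (ii).

Let now $\mathcal C=0$ and $M\le M_+$. Then $\tilde\varrho\le r_0/16$, since otherwise
\eqref{c3} would give $M\ge cr_0^{n-a}>M_+$. Hence $\Pi(\tilde u)\le-1/L$ on $[r_0/8,r_0]$,
and $\tilde u-1$ and $\tilde u_r$ are $O(e^{-c/L})$ there. On this interval we thus have
$|u_0-1|\lesssim_5L^b$ and $|\cF|\le1\le L^2G$. On $[0,r_0/8]$ we have $v=\tilde v$, because
both functions solve the same linear equation with the same value at $0$. So
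$\cF+(u-1)(G-H)=0$ there. In all of $B_{r_0}$,
\[
H+U+\Phi\le Cu_*L^{4-n}s\lesssim_5L^2G .
\]
Since $U_t=\cF+(u-1)(G-H)-H-U+\Phi$, we obtain \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the solutions with the data of Lemma \ref{data}, define
\[
\Xi(t)=\Big(\frac{2M-M_+-M_-}{M_+-M_-},\ \frac{Y_1}{\sigma^{K-1}},\ \dots,\
\frac{Y_{K-1}}\sigma\Big)\in\R^K
\]
as long as $t<\Tm$ and $\sigma>0$. Then \eqref{T} means $|\Xi|_\infty\le1$, and the last
$K-1$ components of $\Xi(0)$ are $\mathbf y$. Let $\mathcal Z=\{\mathcal C=0\}$. For
parameters in $\mathcal Z$, Lemma \ref{data}(iii), Lemmas \ref{inflow}--\ref{nofocus} and a
continuity argument show that \eqref{H1}--\eqref{H4} hold as long as \eqref{T} does.

Suppose that for every parameter in $\mathcal Z$ there is a first time $t_*\ge0$ with
$|\Xi(t_*)|_\infty\ge1$. By Lemma \ref{exit} and continuous dependence, $t_*$ is continuous
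on $\mathcal Z$. So $\Xi(t_*)$ is a continuous map from $\mathcal Z$ to
$\R^K\setminus\{0\}$. Let $\mathcal K'$ be the union of the faces of $\mathcal K$ on which
$u_*$ or one of $y_1,\dots,y_{K-1}$ is extreme. On $\mathcal Z\cap\mathcal K'$ we have
$t_*=0$. By Tietze's theorem there is a continuous map $\tilde\Xi:\mathcal K\to\R^K$ which
equals $\Xi(t_*)$ on $\mathcal Z$ and $\Xi(0)$ on $\mathcal K'$. By Lemma \ref{data}, the
map $(\mathcal C,\tilde\Xi)$ satisfies the hypotheses of the Poincar\'e-Miranda theorem. But
it has no zero, which is a contradiction.

Hence there is a parameter in $\mathcal Z$ for which \eqref{T} holds on the whole interval
$[0,T)$ where $t<\Tm$ and $\sigma>0$. By \eqref{speed}, $T\le\sigma_0$. If $\sigma$ had a
positive limit at $T$, then \eqref{c5} and Lemma \ref{local} would give $T<\Tm$ and
$\sigma(T)>0$, contrary to the definition of $T$. So $\sigma$, $L$, $r_0$ and $M$ tend to
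$0$ as $t\to T$. Since $T-t=\int_0^{\sigma(t)}d\sigma/A$, the estimates \eqref{c6},
\eqref{c1} and \eqref{c5} give
\[
L^{a-2}\lesssim_3T-t\lesssim_2L^{a-2},\qquad
L^{-a}\lesssim_5\|u\|_\infty\lesssim_3L^{-a}.
\]
Thus $T=\Tm$. As $\frac a{a-2}=\frac{n-4}{n-2m}$, the asserted rate follows if $\delta$ and
then $\sigma_0$ are small enough. The remaining assertions follow from Lemma \ref{inflow}
and $M\to0$, on returning to the original variables.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The case $m>1+\frac n4$ is \cite[Theorem 1.1]{BLLL}. If $1\le m<1+\frac n4$, choose
$m'\ge m$ in the interval \eqref{range}. Then $D(h)=(1+h)^{m'-1}$ satisfies \eqref{lowerD},
and Theorem \ref{main} provides a solution which blows up. The last assertion follows by
letting $m'\uparrow1+\frac n4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLL} X. Bai, F. Li and S. Liu, Global boundedness and finite-time blow-up for a
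quasilinear chemotaxis-May-Nowak system, arXiv:2610.33664.

\bibitem{BLLL} X. Bai, F. Li, S. Liu and X. Luo, Improved global boundedness criteria via
refined bootstrap estimates for a quasilinear chemotaxis-May-Nowak system,
arXiv:2610.33657.

\bibitem{BPTW} N. Bellomo, K. J. Painter, Y. Tao and M. Winkler, Occurrence vs.\ absence of
taxis-driven instabilities in a May-Nowak model for virus infection, \emph{SIAM J. Appl.
Math.} \textbf{79} (2019) 1990--2010.

\bibitem{BC} P. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution
equations, in \emph{Contributions to Analysis and Geometry} (Johns Hopkins Univ. Press,
1981), pp.~23--39.

\bibitem{BK} J. Bricmont and A. Kupiainen, Universality in blow-up for nonlinear heat
equations, \emph{Nonlinearity} \textbf{7} (1994) 539--575.

\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Collapsing-ring blowup
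solutions for the Keller-Segel system in three dimensions and higher, arXiv:2112.15518.

\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial
differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} \textbf{329}
(1992) 819--824.

\bibitem{MZ} F. Merle and H. Zaag, Stability of the blow-up profile for equations of the
type $u_t=\Delta u+|u|^{p-1}u$, \emph{Duke Math. J.} \textbf{86} (1997) 143--195.

\bibitem{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, \emph{Boll. Un. Mat.
Ital. (2)} \textbf{3} (1940) 5--7.

\bibitem{NB} M. A. Nowak and C. R. M. Bangham, Population dynamics of immune responses to
persistent viruses, \emph{Science} \textbf{272} (1996) 74--79.

\bibitem{St} O. Stancevic, C. Angstmann, J. M. Murray and B. I. Henry, Turing patterns from
dynamics of early HIV infection, \emph{Bull. Math. Biol.} \textbf{75} (2013) 774--795.

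\bibitem{TW12} Y. Tao and M. Winkler, Boundedness in a quasilinear parabolic-parabolic
Keller-Segel system with subcritical sensitivity, \emph{J. Differential Equations}
\textbf{252} (2012) 692--715.

\bibitem{TW21} Y. Tao and M. Winkler, Taxis-driven formation of singular hotspots in a
May-Nowak type model for virus infection, \emph{SIAM J. Math. Anal.} \textbf{53} (2021)
1411--1433.

\bibitem{WW} J. Wang and M. Wang, Global boundedness and finite time blow-up of solutions
for a quasilinear chemotaxis-May-Nowak model, arXiv:2503.23645.

\bibitem{Wi} M. Winkler, Does a `volume-filling effect' always prevent chemotactic
collapse?, \emph{Math. Methods Appl. Sci.} \textbf{33} (2010) 12--24.

\end{thebibliography}
\end{document}
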